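\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The Lin--Ni problem in the plane for nonlinearities of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether every positive solution of
\[
-\Delta u+\mu u=f(u)\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega
\]
is constant for small $\mu>0$, where $\Omega\subset\mathbb{R}^2$ is a smooth bounded domain and $f$ is superlinear. No energy bound and no upper bound on the growth of $f$ are imposed. We answer the question completely when $f$ is a logarithmico-exponential function near infinity, and the answer is the same on all domains. Nonconstant solutions exist for arbitrarily small $\mu$ if and only if
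\[
tf(t)=e^{\alpha t^2-\kappa(t)},\qquad \alpha>0,\qquad \kappa(t)\to+\infty,\qquad \kappa(t)/t\to0 .
\]
For $f(t)=t^be^{t^p}$ this happens exactly when $p=2$ and $b<-1$. We also prove a rigidity theorem for the equation $-d\Delta u+u=f(u)$ with large diffusion $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb{R}^2$ be a smooth bounded domain. We study the Neumann problem
\begin{equation}\label{main}
\begin{cases}
-\Delta u+\mu u=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\mu>0$ and $u\in C^2(\overline\Omega)$. Set
\[
F(t)=\int_0^tf(s)\dd s,\qquad a(t)=\frac{f(t)}{F(t)},\qquad H(t)=ta(t)-2\log\big(a(t)f(t)\big).
\]
The following two hypotheses are in force throughout.
\begin{itemize}
\item[(f1)] $f\in C^1([0,\infty))$, $f(0)=f'(0)=0$, and $f(t)/t$ is strictly increasing and unbounded.
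\item[(f2)] The function $a$ is monotone for large $t$.
\end{itemize}
By (f1), problem \eqref{main} has exactly one constant solution. We say that $f$ has the \emph{Lin--Ni property} on $\Omega$ if there is no other solution for all sufficiently small $\mu>0$.

For $f(t)=t^p$ and $\Omega\subset\mathbb{R}^N$, Lin, Ni and Takagi \cite{LNT} established this property for subcritical $p$, and Lin and Ni \cite{LN} conjectured it for every $p>1$. At the Sobolev exponent the answer depends on the dimension. On a ball, nonconstant radial solutions exist for small $\mu$ when $N=4,5,6$, by the work of Adimurthi and Yadava \cite{AY} and of Budd, Knaap and Peletier \cite{BKP}. Zhu \cite{Zhu} and Wei and Xu \cite{WX} proved the conjecture on convex domains of $\mathbb{R}^3$. Druet, Robert and Wei \cite{DRW} proved it for solutions of bounded energy on mean convex domains when $N=3$ or $N\ge7$. Wang, Wei and Yan \cite{WWY} constructed counterexamples of unbounded energy on certain convex domains in every dimension $N\geq4$.

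In the plane all powers are subcritical. The critical and supercritical cases of the problem concern growth like $e^{\alpha t^2}$ and beyond. Up to the growth $e^{Ct}$, the Lin--Ni property follows from the estimate of Brezis and Merle \cite{BM}, because the integral of $f(u)$ tends to zero with $\mu$. For faster growth a peak can carry an arbitrarily small integral, and this argument is lost. For the Dirichlet problem, the threshold of existence on a disk was studied by Atkinson and Peletier \cite{AP}, who used expressions similar to $H$, and by de Figueiredo and Ruf \cite{dFR}. For the Moser--Trudinger equation with Dirichlet data, Druet and Thizy \cite{DT} described blow-up under an energy bound, and Hu, Wu and Zou, as well as Chen, Luo, Peng and Zhong, proved such a bound on simply connected domains; see \cite{CLPZ} and the references there. To our knowledge, the nonlinearities with the Lin--Ni property in the plane have not been determined. Our first result gives two sufficient conditions.

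\begin{theorem}\label{thm-rigid}
Assume that one of the following conditions holds:
\[
\mathrm{(A)}\quad\limsup_{t\to\infty}H(t)<+\infty,\qquad\qquad
\mathrm{(B)}\quad\liminf_{t\to\infty}\frac{H(t)}{a(t)}>0 .
\]
Then $f$ has the Lin--Ni property on every smooth bounded planar domain.
\end{theorem}

Between (A) and (B) there is a narrow range of critical nonlinearities, and in this range the property fails.

\begin{theorem}\label{thm-fail}
Assume that, for some $\alpha>0$,
\begin{equation}\label{window}
t^2F(t)=e^{\alpha t^2-\kappa(t)},\qquad \kappa(t)\to+\infty,\qquad \frac{\kappa(t)}{t}\to0\qquad\text{as }t\to\infty.
\end{equation}
Then on every smooth bounded planar domain there are numbers $\mu_n\to0^+$ and solutions $u_n$ of \eqref{main} with $\mu=\mu_n$ such that
\[
\int_\Omega|\nabla u_n|^2\dd x\to\frac{2\pi}{\alpha},\qquad \max_{\overline\Omega}u_n\to\infty .
\]
\end{theorem}

The two theorems cover all cases when $f$ does not oscillate. Recall that a logarithmico-exponential function is one built from $t$ and real constants by finitely many arithmetic operations, exponentials and logarithms.

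\begin{corollary}\label{cor}
Let $f$ satisfy \textup{(f1)} and agree for large $t$ with a logarithmico-exponential function. Let $\Omega$ be any smooth bounded planar domain. Then the Lin--Ni property fails on $\Omega$ if and only if there is $\alpha>0$ such that $\alpha t^2-\log(tf(t))$ tends to $+\infty$ and is $o(t)$.
\end{corollary}

\begin{remark}
If $f(t)=t^be^{t^p}$ for large $t$, with $p>0$, the property fails exactly for $p=2$ and $b<-1$. If $f(t)=e^{t^2-t^\theta}$ for large $t$, with $0<\theta<2$, it fails exactly for $\theta<1$. It holds for iterated exponentials. Thus it is not monotone in the growth of $f$. Theorem \ref{thm-fail} provides a sequence of parameters; we do not claim nonconstant solutions for every small $\mu$.
\end{remark}

When $f$ is not homogeneous, the limit of large diffusion is a different problem. Let $t_*$ be the positive solution of $f(t)=t$.

\begin{theorem}\label{thm-diffusion}
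Assume \textup{(A)}, or assume that $\liminf_{t\to\infty}H(t)/a(t)>t_*$. Then for all sufficiently large $d$ the only positive solution of $-d\Delta u+u=f(u)$ in $\Omega$ with $\partial_\nu u=0$ on $\partial\Omega$ is $u\equiv t_*$.
\end{theorem}

Theorems \ref{thm-rigid} and \ref{thm-diffusion} are proved together, by contradiction, in three steps.

\smallskip
\noindent\textbf{Step 1.} The total source mass $M$ tends to zero, and it suffices to bound the solutions uniformly. We reflect them across the boundary and fix a large level $T$. The components of $\{u>T\}$ have small diameter and satisfy an isoperimetric inequality.

\smallskip
\noindent\textbf{Step 2.} Under (B), we take a component with the largest source mass $q$. A Pohozaev identity shows that its isoperimetric inequality is an equality up to an exponentially small error, which (B) does not allow. The pairing of these two tools goes back to Lions \cite{Lions}. The choice of the heaviest component, the truncated radial vector field and the potential estimate for diameters are due to Chen, Luo, Peng and Zhong \cite[Sections 3 and 4]{CLPZ}. In their setting, simple connectivity and the Dirichlet condition give $q\ge cM$. We have no such bound. We replace it by the growth estimate \eqref{morrey}, which controls all diameters in terms of $q$ alone.

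\smallskip
\noindent\textbf{Step 3.} Under (A), we follow the components which contain a global maximum. As in the proof of the $\sup+\inf$ inequality by Chen and Lin \cite{CL}, the isoperimetric inequality bounds their mass from below. This forces $H(\max u)\geq c/\mu$.

\smallskip
For Theorem \ref{thm-fail}, we let $\mu$ depend on $\|u\|_{L^2}$ and find a mountain pass solution of the resulting nonlocal problem. The Moser--Trudinger inequality with exact growth \cite{IMN} then shows that $\mu$ is small.

Sections \ref{sec-pre}, \ref{sec-B} and \ref{sec-A} carry out the three steps. Section \ref{sec-fail} is devoted to Theorem \ref{thm-fail}, and Section \ref{sec-cor} to Corollary \ref{cor}.

\section{Source mass and superlevel components}\label{sec-pre}

This section reduces the rigidity theorems to an a priori bound and collects the estimates for superlevel components. To treat both theorems at once, we consider a sequence of positive solutions of
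\begin{equation}\label{general}
-\Delta u=\phi(u):=\lambda f(u)-\mu u\quad\text{in }\Omega,\qquad\partial_\nu u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\mu\to0$ and either $\lambda=1$ or $\lambda=\mu$ along the whole sequence. The second case corresponds to $d=1/\mu$. In Sections \ref{sec-pre}--\ref{sec-A} we omit the index and pass to subsequences freely. Statements hold far enough along the sequence, and $c,C$ are positive constants independent of the index. We write $B_r=B(0,r)$.

\subsection{Reduction to an a priori bound}

Let $\bar u$ be the mean of $u$ over $\Omega$, and set
\[
M=\lambda\int_\Omega f(u)\dd x=\mu|\Omega|\bar u .
\]

\begin{lemma}\label{lem-basic}
We have
\begin{equation}\label{basic}
M\le C\mu,\qquad \|u-\bar u\|_{L^4}+\mu\|u\|_{L^4}\le CM,\qquad \min_{\overline\Omega}u\ge\frac{cM}{\mu}.
\end{equation}
Along a subsequence $\bar u\to\sigma$, where $\sigma=0$ if $\lambda=1$, and $\sigma\le t_*$ if $\lambda=\mu$. If $\max u$ stays bounded, then $u$ is eventually constant.
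\end{lemma}

\begin{proof}
Since $\int f(u)\le\int u$ and $f(t)\ge2t-C$, we have $\bar u\le C$ and $M\le C\mu$. The Neumann Green function $G$ with mean zero satisfies $G\ge-C$ and $\sup_x\|G(x,\cdot)\|_{L^4}\le C$. Moreover,
\[
u(x)-\bar u=\int_\Omega G(x,y)\big(\lambda f(u)-\mu u\big)\dd y .
\]
This gives first the $L^4$ bounds and then $u\ge\bar u-CM$, which proves \eqref{basic}. By Fatou's lemma, $f(\sigma)\le\sigma\lim(\mu/\lambda)$, and the claims about $\sigma$ follow.

If $\max u$ is bounded, elliptic estimates give $u\to\sigma$ uniformly. Hence $\lambda\|f'(u)\|_{L^\infty}\to0$ in both cases. Testing \eqref{general} with $u-\bar u$, we get
\[
\int_\Omega|\nabla u|^2\dd x\le\lambda\int_\Omega\big(f(u)-f(\bar u)\big)(u-\bar u)\dd x\le o(1)\int_\Omega(u-\bar u)^2\dd x .
\]
By the Poincar\'e inequality, $u$ is constant.
\end{proof}

From now on we assume that
\begin{equation}\label{blow}
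\gamma:=\max_{\overline\Omega}u\to\infty,
\end{equation}
and we look for a contradiction.

\subsection{Conformal charts}

Let $\Sigma$ be the closed Riemann surface obtained by gluing two copies of $\overline\Omega$ along the boundary. Each boundary point has a relative neighborhood in $\overline\Omega$ which is the conformal image of a half-disk, by a map that is smooth and nondegenerate up to the diameter. This map and its mirror image form a chart of $\Sigma$. We fix finitely many conformal charts with range $B_4$ such that the subdisks $B_{1/2}$ cover $\Sigma$, and such that in each chart the area element is $h\dd x$ with $h$ Lipschitz and $c\le h\le C$.

We extend $u$ evenly to $\Sigma$. By the Neumann condition,
\[
-\Delta u=h\phi(u)\quad\text{in }B_4
\]
in each chart. In particular, $u$ is of class $C^2$ there.

Fix $T\ge\sigma+1$ with $f(T)\ge2T$. We shall impose further lower bounds on $T$, all independent of the index. Set
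\[
\Phi(t)=\int_T^t\phi(s)\dd s,\qquad \rho=h\phi(u)\mathbf 1_{\{u>T\}},\qquad P=h\Phi(u)\mathbf 1_{\{u>T\}} .
\]
The numbers $\rho(E)=\int_E\rho\dd x$ and $\int_EP\dd x$ do not depend on the chart. On $[T,\infty)$ the ratio $\phi(t)/(\lambda f(t))$ is increasing and lies between $1-t/f(t)\ge\frac12$ and $1$. Therefore $\rho\ge0$, $\rho(\Sigma)\le2M$, and for $t'\ge t\ge T$,
\begin{equation}\label{Phi}
\Phi(t)\le\min\Big\{F(t),\frac{\phi(t)}{a(t)}\Big\},\qquad
\Phi(t')-\Phi(t)\ge\Big(1-\frac t{f(t)}\Big)\lambda\big(F(t')-F(t)\big).
\end{equation}

Let $\Gamma(x)=\frac1{2\pi}\log\frac8{|x|}$. In each chart, with the convolution taken over $B_4$,
\begin{equation}\label{rep}
u=\sigma+\Gamma*\rho+w,\qquad\|w\|_{C^1(B_3)}\to0 .
\end{equation}
Indeed, $w\to0$ in $L^1(B_4)$. The function $-\Delta w=h\phi(u)\mathbf 1_{\{u\le T\}}$ is uniformly bounded and tends to zero in $L^1$, hence in $L^4$. Interior estimates give \eqref{rep}.

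We also use the estimate of \cite{BM} in the following form. If $g\ge0$ has integral $Q$ over $B_4$ and $0<\beta Q<4\pi$, Jensen's inequality gives
\begin{equation}\label{BM}
\int_{B_4}e^{\beta\Gamma*g}\dd x\le\sup_{y\in B_4}\int_{B_4}\Big(\frac8{|x-y|}\Big)^{\frac{\beta Q}{2\pi}}\dd x\le\frac C{4\pi-\beta Q}.
\end{equation}
If $a$ is bounded at infinity, then $f(t)\le Ce^{Ct}$. Since $M\to0$, \eqref{rep} and \eqref{BM} then bound $f(u)$ in $L^2(\Omega)$, which contradicts \eqref{blow}. By (f2), we may therefore assume that
\begin{equation}\label{amono}
a\text{ is nondecreasing and unbounded on }[T,\infty),\qquad a(T)\ge1,\qquad F(T)\ge e .
\end{equation}

\subsection{Size of the components}

\begin{lemma}\label{lem-diam}
Let $D$ be a component of $\{u>T\}$. Suppose that in some chart $x_0\in D\cap B_{1/2}$ and $D\not\subset B(x_0,\ell)$, where $0<\ell\le\frac12$. Then
\begin{equation}\label{diam}
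\int_\ell^1\rho\big(B(x_0,s)\big)\frac{\mathrm ds}s\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
For every $s\in(0,\ell)$, the set $D$ meets $\partial B(x_0,s)$. At a point of the intersection, $\Gamma*\rho\ge\frac12$ by \eqref{rep}. Hence
\[
\pi\le\int_{B_4}\log\frac8{\big|s-|y-x_0|\big|}\,\rho(y)\dd y .
\]
The mean of the logarithm over $s\in(0,\ell)$ is at most $C+\log^+(1/\max\{\ell,|y-x_0|\})$. By Fubini's theorem, $\pi$ is at most $CM$ plus the left side of \eqref{diam}. Since $M\to0$, the lemma follows.
\end{proof}

Inequality \eqref{diam} implies $\ell\le e^{-1/(2M)}$. So the components are uniformly small, and a component which meets $B_2$ in some chart lies in $B_3$. Let $\delta$ be the supremum of the Euclidean diameters of these components, over all charts. Then $\delta\to0$.

\begin{lemma}\label{lem-iso}
Let $t\ge T$, and let $D$ be a component of $\{u>t\}$ which meets $B_2$ in some chart. Then
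\begin{equation}\label{iso}
\int_Dh\big(\Phi(u)-\Phi(t)\big)\dd x\le(1+C\diam D)\frac{\rho(D)^2}{8\pi}.
\end{equation}
If $t'>t$ and $D'\subset D$ is a component of $\{u>t'\}$, then
\begin{equation}\label{perim}
(\diam D')^2\le\frac{C\rho(D)^2}{\Phi(t')-\Phi(t)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $E_s=D\cap\{u>s\}$ and $k(s)=\rho(E_s)$. By Sard's theorem, almost every $s>t$ is a regular value of $u$. For such $s$, the divergence theorem and the coarea formula give
\[
k(s)=\int_{\partial E_s}|\nabla u|,\qquad -k'(s)\ge(\inf_Dh)\phi(s)\int_{\partial E_s}\frac1{|\nabla u|}.
\]
Multiply these relations, apply the Cauchy--Schwarz inequality and integrate. Since $k$ is nonincreasing, the length $|\partial E_s|$ satisfies
\[
(\inf_Dh)\int_t^\infty\phi(s)|\partial E_s|^2\dd s\le\frac{\rho(D)^2}2 .
\]
The isoperimetric inequality $|\partial E_s|^2\ge4\pi|E_s|$ gives \eqref{iso}. For $s<t'$ we have $|\partial E_s|\ge\diam D'$, which gives \eqref{perim}.
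\end{proof}

\section{The heaviest component}\label{sec-B}

In this section we exclude \eqref{blow} for fast growth. The masses of the components of $\{u>T\}$ in $\Sigma$ are summable, so there is a component $D_*$ of largest mass. Set $q=\rho(D_*)$. Then $0<q\le2M$.

\subsection{A localized Pohozaev inequality}

The next lemma is the computation of \cite[Section 4.1]{CLPZ}, applied to an arbitrary cluster of components.

\begin{lemma}\label{lem-poh}
In some chart, let $x_0\in B_{1/2}$ and $32\delta\le r\le\frac14$. Let $E\subset\overline B(x_0,r/32)$ be a union of components of $\{u>T\}$ with $m:=\rho(E)\ge q$. Then
\begin{equation}\label{poh}
\frac2r\Big(\frac{m^2}{8\pi}-\int_EP\dd x\Big)+\frac m{8\pi}\int_{B_4\setminus E}\frac{\rho(x)}{\max\{r,|x-x_0|\}}\dd x\le CM .
\end{equation}
\end{lemma}

\begin{proof}
Set $k(x)=1/\max\{r,|x-x_0|\}$ and $I=\int_{B_4\setminus E}k\rho\dd x$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3/2}$. Define
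\[
Y(x)=\chi(x)k(x)(x-x_0),\qquad S(x,y)=\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}.
\]
The function $P$ is Lipschitz and $\nabla P=\rho\nabla u+P\nabla\log h$ almost everywhere. Thus
\[
\int\rho\,Y\cdot\nabla u\dd x=-\int P\,(\dv Y+Y\cdot\nabla\log h)\dd x .
\]
Insert \eqref{rep} and symmetrize the double integral. Since $|Y|\le1$, and $\int_{B_2}P\dd x\le CM^2$ by \eqref{iso}, we obtain
\begin{equation}\label{identity}
\frac1{4\pi}\iint_{B_4\times B_4}S(x,y)\rho(x)\rho(y)\dd x\dd y=\int P\dv Y\dd x+O(M).
\end{equation}

We bound the left side from below. On $B_{3/2}$ the field $Y$ is the gradient of a convex function, so $S\ge0$ on $B_{3/2}\times B_{3/2}$. Off this set $|S|\le C$. If $x,y\in\overline B(x_0,r)$, then $S=1/r$. If $x\in E$, $y\in B_{3/2}$ and $s=|y-x_0|>r$, then
\[
(Y(y)-Y(x))\cdot(y-x)\ge s-\Big(\frac1r+\frac1s\Big)\frac{rs}{32}\ge\frac{15}{16}s,\qquad|x-y|\le\frac{33}{32}s .
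\]
Hence $S(x,y)\ge\frac78k(y)$ for all $x\in E$ and $y\in B_{3/2}$. The left side of \eqref{identity} is therefore at least
\[
\frac{m^2}{4\pi r}+\frac{7}{16\pi}mI-CM^2 .
\]

For the right side, note that $\dv Y=2/r$ on $E$ and $\dv Y\le2k+C$ everywhere. Let $D$ be a component which meets $B_2$ and is not contained in $E$. Then $\sup_Dk\le\frac{33}{32}\inf_Dk$ and $\rho(D)\le q\le m$. By \eqref{iso},
\[
2\int_DkP\dd x\le\frac{33}{32}(1+C\delta)\frac{\rho(D)}{4\pi}\int_Dk\rho\dd x\le\frac{5m}{16\pi}\int_Dk\rho\dd x .
\]
So the right side of \eqref{identity} is at most $\frac2r\int_EP\dd x+\frac5{16\pi}mI+CM$. The two bounds give \eqref{poh}.
\end{proof}

\begin{proposition}\label{prop-heavy}
In every chart, for $x_0\in B_{1/2}$ and $0<s\le1$,
\begin{equation}\label{morrey}
\rho\big(B(x_0,s)\big)\le2q+C\sqrt{M(s+\delta)} .
\end{equation}
Moreover,
\begin{equation}\label{deficit}
\delta\le Ce^{-\frac1{4q}},\qquad\int_{D_*}P\dd x\ge\frac{q^2}{8\pi}-C\delta .
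\end{equation}
If $x_0\in D_*\cap B_{1/2}$, then $\rho(B(x_0,q^6))\le q+Cq^5$.
\end{proposition}

\begin{proof}
Estimate \eqref{morrey} is trivial if $s+\delta\ge\frac1{256}$. Otherwise, let $E$ be the union of the components which meet $B(x_0,s)$, and let $r=32(s+\delta)$ and $m=\rho(E)$. Suppose that $m\ge2q$. By \eqref{iso},
\[
\int_EP\dd x\le(1+C\delta)\frac{qm}{8\pi}\le\frac34\cdot\frac{m^2}{8\pi}.
\]
Then \eqref{poh} gives $m^2\le CMr$. This proves \eqref{morrey}.

Diameters in different charts are comparable. Hence Lemma \ref{lem-diam} applies to some component with $\ell=c\delta$. Together with \eqref{morrey}, it gives
\[
1\le2q\log\frac1{c\delta}+C\sqrt M,
\]
and the bound on $\delta$ follows.

Finally, choose a chart and a point $x_0\in D_*\cap B_{1/2}$, and apply \eqref{poh} with $E=D_*$ and $r=32\delta$. Dropping the second term, we obtain the second estimate in \eqref{deficit}. By \eqref{iso}, the first term is at least $-C$. So the last integral in \eqref{poh} is at most $C/q$, and $\rho(B(x_0,s)\setminus D_*)\le Cs/q$ for $32\delta\le s\le1$. The choice $s=q^6$ is admissible by \eqref{deficit}.
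\end{proof}

\subsection{Exclusion of blow-up for fast growth}

\begin{proposition}\label{prop-B}
If $\liminf_{t\to\infty}H(t)/a(t)>\sigma$, then \eqref{blow} is impossible.
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ such that $\sigma+3\varepsilon$ is smaller than the lower limit. Since $H=ta-2\log F-4\log a$ and $a\ge1$, we can fix $T$ so large that
\begin{equation}\label{Bcond}
2\log F(t)\le(t-\sigma-3\varepsilon)a(t)\quad\text{for }t\ge T .
\end{equation}
Then $t^{-2}\log F(t)$ is positive and nondecreasing. Hence $a(t)\ge2t^{-1}\log F(t)\ge ct$ for $t\ge T$.

Take a chart and a point $x_0\in D_*\cap B_{1/2}$, and set $U=\Gamma*(\rho\mathbf 1_{B(x_0,q^6)})$. On $D_*$, estimates \eqref{morrey} and \eqref{deficit} give
\[
\Gamma*\rho-U\le CM+\int_{q^6}^1\rho\big(B(x_0,s)\big)\frac{\mathrm ds}s\le Cq\log\frac1q+C\sqrt M\to0 .
\]
By \eqref{rep}, it follows that $u\le\sigma+\varepsilon+U$ on $D_*$. Put
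\[
\beta=\frac{4\pi}q(1-q^2),\qquad A=\frac{8\pi}q+\eta,
\]
where $\eta\in(0,1)$ is a fixed number to be chosen. By Proposition \ref{prop-heavy}, $\beta\rho(B(x_0,q^6))\le4\pi-q^2$. So \eqref{BM} yields
\[
\int_{D_*}e^{\beta U}\dd x\le Cq^{-2}.
\]

At a point of $D_*$ where $a(u)\le A$, we have $u\le C/q$ with $C$ independent of $\eta$. Since $0\le\frac A2-\beta\le\eta$, condition \eqref{Bcond} gives
\[
\log F(u)\le\frac A2(u-\sigma-3\varepsilon)\le\beta(U-2\varepsilon)+\frac{C\eta}q\le\beta U-\varepsilon\beta,
\]
provided that $\eta$ is small enough. At such a point $P\le Ce^{\beta U-\varepsilon\beta}$, by \eqref{Phi}. At the other points of $D_*$, \eqref{Phi} gives $P\le\rho/A$. By \eqref{deficit},
\[
\frac{q^2}{8\pi}-Ce^{-\frac1{4q}}\le\int_{D_*}P\dd x\le\frac qA+Cq^{-2}e^{-\varepsilon\beta}.
\]
This is impossible as $q\to0$, because $\frac{q^2}{8\pi}-\frac qA\ge cq^3$.
\end{proof}

\section{The global maximum and the rigidity theorems}\label{sec-A}

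We now treat condition (A) by estimating the mass around a maximum point of $u$.

\begin{proposition}\label{prop-A}
If \textup{(A)} holds, then \eqref{blow} is impossible.
\end{proposition}

\begin{proof}
Choose a chart in which $u(x_0)=\gamma$ for some $x_0\in B_{1/2}$. Set
\[
A=a(\gamma),\qquad S=\frac{\gamma A}{24},\qquad t_s=\gamma-\frac sA\quad(0\le s\le2S).
\]
Then $A\to\infty$ and $t_s\ge\frac{11}{12}\gamma$. Condition (A) reads $\gamma A\le2\log F(\gamma)+4\log A+C$. Together with \eqref{amono}, it gives
\[
8S\le\log F(\gamma)\le24S+C,\qquad F(t_s)\ge e^{-s}F(\gamma)\ge e^{6S}.
\]
Since $\log F$ is convex on $[T,\infty)$, we also have
\begin{equation}\label{abound}
A\ge a(t_s)\ge\frac{6S-\log F(T)}\gamma\ge\frac A5 .
\end{equation}
For $s>0$, let $D_s$ be the component of $\{u>t_s\}$ which contains $x_0$, and put $m(s)=\frac A{8\pi}\rho(D_s)$. By \eqref{Phi} and \eqref{abound}, $\Phi(t_s)-\Phi(t_{s+1})\ge c\lambda F(\gamma)e^{-s}$. Hence \eqref{perim} gives
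\begin{equation}\label{Ds}
(\diam D_s)^2\le\frac{C\rho(D_{s+1})^2e^s}{\lambda F(\gamma)}\quad\text{for }0<s\le S+1 .
\end{equation}

\smallskip
\noindent\emph{Lower bound for the mass.} Let $0<s\le S$. On $D_s$ we have $\lambda F(u)\ge\phi(u)/A$ and $F(t_s)\le e^{-A(u-t_s)/5}F(u)$. Also $t_s/f(t_s)\le e^{-3S}$. So \eqref{Phi} and \eqref{iso} imply
\[
m(s)^2\ge\vartheta\frac A{8\pi}\int_{D_s}\big(1-e^{-A(u-t_s)/5}\big)\rho\dd x,\qquad\vartheta:=\frac{1-e^{-3S}}{1+C\diam D_S}.
\]
The expression in parentheses equals $\frac15\int_0^se^{-(s-s')/5}\mathbf 1_{\{u>t_{s'}\}}\dd s'$. Since $D_{s'}\subset D_s$ for $s'<s$, we get
\[
m(s)^2\ge\vartheta y(s),\qquad y(s):=\frac15\int_0^se^{-(s-s')/5}m(s')\dd s'>0 .
\]
Now $5y'=m-y$, so $z=\sqrt y$ satisfies $10z'\ge\sqrt\vartheta-z$ almost everywhere. Integrating, we obtain
\begin{equation}\label{mlower}
m(s)\ge\sqrt\vartheta\,z(s)\ge\vartheta\big(1-e^{-s/10}\big)\quad\text{for }0<s\le S .
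\end{equation}

As $\vartheta\to1$, this shows that $M\ge c/A$. By \eqref{basic}, $\lambda\ge\mu\ge c/A$. We insert this and $\rho(\Sigma)\le1$ into \eqref{Ds} and find
\begin{equation}\label{crude}
\diam D_{S+1}\le C\sqrt A\,e^{-7S/2}\le e^{-3S}.
\end{equation}
Therefore $\vartheta\ge1-Ce^{-3S}$, and \eqref{mlower} improves to
\begin{equation}\label{mfinal}
m(s)\ge1-Ce^{-s/10}\quad\text{for }0<s\le S .
\end{equation}

\smallskip
\noindent\emph{Lower bound for the height.} We apply Green's formula in $B(x_0,1)$. Using $-\Delta u\ge\rho\mathbf 1_{D_s}-\mu hu$, estimates \eqref{basic} and $M\ge c/A$, we obtain for $0<s\le S+1$
\begin{equation}\label{green}
\gamma\ge\frac{cM}\mu-CM+\frac1{2\pi}\int_{D_s}\log\frac1{|x-x_0|}\,\rho\dd x
\ge\frac c{\mu A}+\frac1{2\pi}\int_{D_s}\log\frac1{|x-x_0|}\,\rho\dd x .
\end{equation}
For $s=S+1$, this and \eqref{crude} give $\rho(D_{S+1})\le C/A$. Set
\[
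K=\log\big(\lambda A^2F(\gamma)\big),\qquad\text{so that}\qquad 7S\le K\le CS .
\]
Then \eqref{Ds} shows that $2\log\frac1{|x-x_0|}\ge K-C-s$ on $D_s$, for every $0<s\le S$. By the layer cake formula and \eqref{mfinal},
\[
\frac1{2\pi}\int_{D_S}\log\frac1{|x-x_0|}\,\rho\dd x\ge\frac2A\Big((K-C-S)m(S)+\int_0^Sm(s)\dd s\Big)\ge\frac2A(K-C).
\]
Thus \eqref{green} gives $\gamma A\ge c/\mu+2K-C$. Since $\lambda\geq\mu$,
\[
H(\gamma)=\gamma A-2K+2\log\lambda\ge\frac c\mu+2\log\mu-C\to+\infty .
\]
This contradicts (A).
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm-rigid} and \ref{thm-diffusion}]
If one of the theorems fails, there is a sequence of nonconstant positive solutions of \eqref{general} with $\mu\to0$, where $\lambda=1$ in the first case and $\lambda=\mu$ in the second. By Lemma \ref{lem-basic}, \eqref{blow} holds, with $\sigma=0$ and $\sigma\le t_*$ respectively. This contradicts Proposition \ref{prop-A} or Proposition \ref{prop-B}.
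\end{proof}

\section{Nonconstant solutions}\label{sec-fail}

In this section we assume \eqref{window}. After replacing $u$ by $\sqrt\alpha\,u$, we may take $\alpha=1$. We extend $f$ and $F$ by zero to $t<0$, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. By (f2), \eqref{window} and $f(t)\le F(t+1)$,
\begin{equation}\label{growth}
a(t)\to\infty,\qquad F(t)\le C|t|e^{t^2},\qquad f(t)\le C_\eta e^{(1+\eta)t^2}\quad\text{for every }\eta>0 .
\end{equation}

\subsection{Exponential integrals}

We use two known inequalities. Chang and Yang \cite[Proposition 2.3]{CY} proved that $\int_\Omega e^{2\pi v^2}\dd x\le C$ for all $v\in H^1(\Omega)$ with mean zero and $\|\nabla v\|\le1$. For nonconstant $v$ with mean $\bar v$,
\[
v^2\le\big(\|\nabla v\|^2+\varepsilon\|v\|^2\big)\Big(\frac{(v-\bar v)^2}{\|\nabla v\|^2}+\frac1{\varepsilon|\Omega|}\Big).
\]
It follows that, for every $\varepsilon>0$,
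\begin{equation}\label{CY}
\int_\Omega e^{v^2}\dd x\le C_\varepsilon\quad\text{if }\|\nabla v\|^2+\varepsilon\|v\|^2\le2\pi .
\end{equation}
Ibrahim, Masmoudi and Nakanishi \cite{IMN} proved that, for $v\in H^1(\mathbb{R}^2)$,
\begin{equation}\label{IMN}
\int_{\mathbb{R}^2}\frac{e^{v^2}-1}{1+v^2}\dd x\le C\int_{\mathbb{R}^2}v^2\dd x\quad\text{if }\int_{\mathbb{R}^2}|\nabla v|^2\dd x\le4\pi .
\end{equation}

\begin{lemma}\label{lem-small}
Fix $\varepsilon>0$. Let $v_n\ge0$ satisfy $0<\|v_n\|\to0$ and $\|\nabla v_n\|^2+\varepsilon\|v_n\|^2\le2\pi$. Suppose that $\|\nabla\min\{v_n,R\}\|\to0$ for every $R>0$. Then
\[
\int_\Omega F(v_n)\dd x=o(\|v_n\|^2).
\]
\end{lemma}

\begin{proof}
Write $v=v_n$ and $s=\|v\|^2$, and extend $v$ evenly to $\Sigma$. In a chart, let $\chi$ be the cutoff function from Lemma \ref{lem-poh}. Then
\[
\int|\nabla(\chi v)|^2\dd x=\int\chi^2|\nabla v|^2\dd x-\int v^2\chi\Delta\chi\dd x\le4\pi(1+C_1s).
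\]
We apply \eqref{IMN} to $\chi v/\sqrt{1+C_1s}$ and sum over the charts. Where $v\le s^{-1/2}$ we have $v^2\le v^2/(1+C_1s)+C_1$. Thus the integral of $v^{-2}e^{v^2}$ over $\{1\le v\le s^{-1/2}\}$ is at most $Cs$. By \eqref{CY}, its integral over $\{v>s^{-1/2}\}$ is at most $C_\varepsilon s$. Hence, for $R\ge1$,
\[
\int_{\{v\ge R\}}F(v)\dd x\le C_\varepsilon s\sup_{t\ge R}e^{-\kappa(t)} .
\]
For every $\eta>0$ we have $F(t)\le\eta t^2+C_{\eta,R}t^4$ on $[0,R]$. The Gagliardo--Nirenberg inequality gives
\[
\int_{\{v<R\}}F(v)\dd x\le\eta s+C_{\eta,R}\,s\big(s+\|\nabla\min\{v,R\}\|^2\big)=(\eta+o(1))s .
\]
We let $n\to\infty$, and then $\eta\to0$ and $R\to\infty$.
\end{proof}

\subsection{A nonlocal mountain pass}

For large $\Lambda$ and $u\in H^1(\Omega)$, define
\[
\mu(u)=\Lambda\big(\|u\|^2-\Lambda^{-2}\big)_+,\qquad
J(u)=\frac12\|\nabla u\|^2+\frac{\mu(u)^2}{4\Lambda}-\int_\Omega F(u)\dd x .
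\]
The functional $J$ is of class $C^1$. Its critical points are the weak solutions of $-\Delta u+\mu(u)u=f(u)$ with $\partial_\nu u=0$. If $\mu(u)=0$, integration shows that $f(u)=0$, so $u$ is a nonpositive constant and $J(u)=0$. If $\mu(u)>0$, testing with the negative part gives $u\ge0$. By elliptic regularity and Hopf's lemma, a critical point with $J(u)\ne0$ is therefore a solution of \eqref{main} with $\mu=\mu(u)>0$, and it is positive on $\overline\Omega$.

Since $\frac15tf(t)-F(t)\ge-Ct^2$ and $\|u\|^2\le\mu(u)/\Lambda+\Lambda^{-2}$, Young's inequality gives
\begin{equation}\label{AR}
J(u)-\frac15J'(u)u\ge\frac3{10}\|\nabla u\|^2+\frac{\mu(u)^2}{40\Lambda}-\frac C\Lambda,
\end{equation}
with $C$ independent of $\Lambda$. We obtain a critical point by adding a concentrating function to a local minimizer, as in \cite{Tar}.

\begin{proposition}\label{prop-mp}
For all sufficiently large $\Lambda$, the functional $J$ has a critical point $u$ with $\frac14\le J(u)<\pi$.
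\end{proposition}

\begin{proof}
Let $\mathcal B=\{\|\nabla u\|^2+\|u\|^2\le1\}$. By \eqref{growth} and \eqref{CY}, the map $u\mapsto\int F(u)$ is weakly continuous on $\mathcal B$ and bounded there by $C\|u\|$. For large $\Lambda$ we therefore have, on $\partial\mathcal B$,
\[
J(u)\ge\frac12-\frac12\|u\|^2-C\|u\|+\frac\Lambda4\big(\|u\|^2-\Lambda^{-2}\big)_+^2\ge\frac14 .
\]
Small positive constants have negative energy. So $J$ attains its minimum over $\mathcal B$ at an interior point $u_0$, with $J(u_0)<0$ and $\min_{\overline\Omega}u_0>0$. By \eqref{AR}, for large $\Lambda$ all critical points of negative energy lie in $\mathcal B$. Hence
\begin{equation}\label{lowest}
J(u)\ge J(u_0)\quad\text{for every critical point }u .
\end{equation}
In the rest of the proof $\Lambda$ is fixed, and constants may depend on it.

Let $z$ be a conformal coordinate which maps a relative neighborhood of a boundary point onto the unit half-disk. For large $L$, consider the Moser function
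\[
w_L=\frac1{\sqrt{\pi L}}\min\Big\{\log\frac1{|z|},L\Big\},
\]
extended by zero. Then $\|\nabla w_L\|=1$ and $\|w_L\|^2\le C/L$, and $w_L=\sqrt{L/\pi}$ on a set of area at least $ce^{-2L}$. Define $\tau>0$ by $\tau^2=2\pi-L^{-2/3}$. The term $\mu(u)^2$ has a Lipschitz derivative on bounded subsets of $L^2$. Since $J'(u_0)=0$, for $0\le t\le\tau$ we obtain
\[
J(u_0+tw_L)\le J(u_0)+\frac{t^2}2+\frac CL-\int_\Omega\big(F(u_0+tw_L)-F(u_0)-f(u_0)tw_L\big)\dd x .
\]
The integrand is nonnegative because $F$ is convex. So for large $L$ the maximum of $J$ on this segment is less than $J(u_0)+\pi$.

The height $b=\tau\sqrt{L/\pi}$ satisfies $b^2=2L-L^{1/3}/\pi$. Since $\kappa(t)=o(t)$,
\[
\log F(u_0+b)\ge b^2+2b\min_{\overline\Omega}u_0-o(b)\ge2L+c\sqrt L .
\]
Thus $J(u_0+\tau w_L)\to-\infty$ as $L\to\infty$. Moreover, $u_0+\tau w_L\notin\mathcal B$. Fix a large $L$. The mountain pass theorem provides a Palais--Smale sequence $u_j$ at a level $\ell$ with
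\[
\frac14\le\ell<J(u_0)+\pi .
\]

By \eqref{AR}, this sequence is bounded. Let $u$ be a weak limit. The integrals $\int f(u_j)u_j$ are bounded, and both $f(t)$ and $F(t)$ are $o(tf(t))$ at infinity. By uniform integrability, $f(u_j)\to f(u)$ and $F(u_j)\to F(u)$ in $L^1$. Hence $u$ is a critical point, and \eqref{lowest} gives
\[
\|\nabla(u_j-u)\|^2\to2\big(\ell-J(u)\big)<2\pi .
\]
We have $u_j^2\le(1+\eta)(u_j-u)^2+C_\eta u^2$, and $e^{ku^2}\in L^1$ for every $k$. So \eqref{growth}, \eqref{CY} and H\"older's inequality bound $f(u_j)$ in $L^r$ for some $r>1$. Then $J'(u_j)(u_j-u)\to0$ implies that $u_j\to u$ in $H^1$, and $J(u)=\ell$.
\end{proof}

\subsection{Smallness of the parameter}

\begin{proof}[\bf Proof of Theorem \ref{thm-fail}]
Let $u_n$ be the critical point given by Proposition \ref{prop-mp} for $\Lambda=n$. Set
\[
\mu_n=\mu(u_n)>0,\qquad E_n=\|\nabla u_n\|^2,\qquad s_n=\|u_n\|^2=\frac{\mu_n}n+\frac1{n^2}.
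\]
By \eqref{AR}, $E_n+\mu_n^2/n\le C$. Hence $s_n\to0$, and
\begin{equation}\label{nehari}
\int_\Omega f(u_n)u_n\dd x=E_n+\mu_ns_n\le C .
\end{equation}
For every $\eta>0$ we have $F(t)\le\eta tf(t)+C_\eta t^2$. Thus $\int F(u_n)\to0$, and $J(u_n)<\pi$ gives $E_n\le2\pi+o(1)$.

Suppose that, for some $R$ and along a subsequence, $\|\nabla(u_n-R)_+\|^2$ stays below a number smaller than $2\pi$. By \eqref{growth} and \eqref{CY}, $f(u_n)u_n$ is then bounded in $L^r$ for some $r>1$. It tends to zero in measure, so \eqref{nehari} gives $E_n+\mu_ns_n\to0$. This contradicts $\frac14\le J(u_n)\le E_n+\mu_ns_n$. We conclude that
\begin{equation}\label{conc}
E_n\to2\pi,\qquad\max_{\overline\Omega}u_n\to\infty,\qquad\|\nabla\min\{u_n,R\}\|\to0\quad\text{for every }R .
\end{equation}

It remains to show that $\mu_n\to0$. Fix $\varepsilon>0$ and define $t_n>0$ by $t_n^2(E_n+\varepsilon s_n)=2\pi$. Then $t_n\to1$. By \eqref{conc} and Lemma \ref{lem-small}, $\int F(t_nu_n)=o(s_n)$. By \eqref{nehari} and (f1), the function
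\[
t\mapsto\frac{t^2}2(E_n+\mu_ns_n)-\int_\Omega F(tu_n)\dd x,\qquad t>0,
\]
attains its maximum at $t=1$. Comparing its values at $1$ and at $t_n$, we get for large $n$
\[
\frac{E_n}2-\int_\Omega F(u_n)\dd x\ge\pi-\varepsilon s_n-\frac{|1-t_n^2|}2\mu_ns_n\ge\pi-\varepsilon s_n-\frac{\mu_ns_n}{16}.
\]
Since $J(u_n)<\pi$, it follows that
\[
\frac{\mu_n^2}{4n}\le\Big(\varepsilon+\frac{\mu_n}{16}\Big)s_n .
\]
If $\mu_n\ge1/n$, then $s_n\le2\mu_n/n$, and this inequality gives $\mu_n\le16\varepsilon$. Hence $\limsup\mu_n\le16\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\section{Logarithmico-exponential nonlinearities}\label{sec-cor}

In this last section we check that, for such nonlinearities, Theorems \ref{thm-rigid} and \ref{thm-fail} leave no gap.

\begin{proof}[\bf Proof of Corollary \ref{cor}]
The logarithmico-exponential functions form a Hardy field, and every Hardy field can be enlarged by primitives and logarithms \cite{Ros}. Elements of a Hardy field are eventually monotone. So (f2) holds, and $H$ and $H/a$ have limits in $[-\infty,+\infty]$. Put $G=\log F$, so that $G'=a$.

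Suppose that either \eqref{window} or the condition in the corollary holds. Since $f(t-1)\le F(t)\le tf(t)$, we have $G\sim\alpha t^2$. As $G'$ is monotone, this gives $a\sim2\alpha t$, that is, $tf\sim2\alpha t^2F$. So the two conditions are equivalent, and by Theorem \ref{thm-fail} they imply that the Lin--Ni property fails.

Conversely, suppose that it fails. By Theorem \ref{thm-rigid}, $H\to+\infty$ and $H/a\to0$. In particular, $a\to\infty$, and
\[
tG'-2G=H+4\log a=o(G').
\]
Hence $(\log(G/t^2))'=o(t^{-2})$. So $G/t^2$ converges to some $\alpha\in(0,\infty)$, and $a\sim2\alpha t$. Integrating $(G/t^2)'=(H+4\log a)/t^3$ from $t$ to infinity, we find
\[
\alpha t^2-\log\big(t^2F(t)\big)=t^2\int_t^\infty\frac{H(s)}{s^3}\dd s+O(1).
\]
Since $H\to+\infty$ and $H(s)=o(s)$, the right side tends to $+\infty$ and is $o(t)$. This is \eqref{window}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} Adimurthi and S. L. Yadava, Existence and nonexistence of positive radial solutions of Neumann problems with critical Sobolev exponents, Arch. Rational Mech. Anal. 115 (1991), 275--296.

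\bibitem{AP} F. V. Atkinson and L. A. Peletier, Ground states and Dirichlet problems for $-\Delta u=f(u)$ in $\mathbb{R}^2$, Arch. Rational Mech. Anal. 96 (1986), 147--165.

\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{BKP} C. Budd, M. C. Knaap and L. A. Peletier, Asymptotic behaviour of solutions of elliptic equations with critical exponents and Neumann boundary conditions, Proc. Roy. Soc. Edinburgh Sect. A 117 (1991), 225--250.

\bibitem{CY} S.-Y. A. Chang and P. C. Yang, Conformal deformation of metrics on $S^2$, J. Differential Geom. 27 (1988), 259--296.

\bibitem{CL} C.-C. Chen and C.-S. Lin, A sharp sup+inf inequality for a nonlinear elliptic equation in $\mathbb{R}^2$, Comm. Anal. Geom. 6 (1998), 1--19.

\bibitem{CLPZ} H.-G. Chen, P. Luo, S. Peng and F. Zhong, Uniform parameter bounds for weighted exponential equations on simply connected domains, arXiv preprint, October 2026.

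\bibitem{dFR} D. G. de Figueiredo and B. Ruf, Existence and non-existence of radial solutions for elliptic equations with critical exponent in $\mathbb{R}^2$, Comm. Pure Appl. Math. 48 (1995), 639--655.

\bibitem{DRW} O. Druet, F. Robert and J. Wei, The Lin--Ni's problem for mean convex domains, Mem. Amer. Math. Soc. 218 (2012), no. 1027.

\bibitem{DT} O. Druet and P.-D. Thizy, Multi-bump analysis for Trudinger--Moser nonlinearities. I. Quantification and location of concentration points, J. Eur. Math. Soc. 22 (2020), 4025--4096.

\bibitem{IMN} S. Ibrahim, N. Masmoudi and K. Nakanishi, Trudinger--Moser inequality on the whole plane with the exact growth condition, J. Eur. Math. Soc. 17 (2015), 819--835.

\bibitem{LN} C.-S. Lin and W.-M. Ni, On the diffusion coefficient of a semilinear Neumann problem, Lecture Notes in Math. 1340, Springer, 1988, 160--174.

\bibitem{LNT} C.-S. Lin, W.-M. Ni and I. Takagi, Large amplitude stationary solutions to a chemotaxis system, J. Differential Equations 72 (1988), 1--27.

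\bibitem{Lions} P.-L. Lions, Two geometrical properties of solutions of semilinear problems, Applicable Anal. 12 (1981), 267--272.

\bibitem{Ros} M. Rosenlicht, Hardy fields, J. Math. Anal. Appl. 93 (1983), 297--311.

\bibitem{Tar} G. Tarantello, On nonhomogeneous elliptic equations involving critical Sobolev exponent, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 281--304.

\bibitem{WWY} L. Wang, J. Wei and S. Yan, On Lin--Ni's conjecture in convex domains, Proc. Lond. Math. Soc. 102 (2011), 1099--1126.

\bibitem{WX} J. Wei and X. Xu, Uniqueness and a priori estimates for some nonlinear elliptic Neumann equations in $\mathbb{R}^3$, Pacific J. Math. 221 (2005), 159--165.

\bibitem{Zhu} M. Zhu, Uniqueness results through a priori estimates. I. A three dimensional Neumann problem, J. Differential Equations 154 (1999), 284--317.

\end{thebibliography}

\end{document}
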